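# The plane domains that satisfy the Schwarz–Pick lemma for harmonic maps conformal at a point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forstnerič and Kalaj classified the bounded convex pointed plane domains whose Riemann map has the largest derivative among harmonic maps that are conformal at the origin. We solve this problem for all plane domains, with no assumption of convexity, boundedness, connectivity or boundary regularity. A holomorphic map is extremal exactly for discs, half-planes, strips, grim reaper domains and Angenent ovals. The property does not depend on the base point.

## 1. Introduction

Let $\mathbb D$ be the unit disc. For a domain $\Omega\subset\mathbb C$ and $p\in\Omega$, put
$$M_\Omega(p)=\sup\{\|df_0\|:\ f:\mathbb D\to\Omega\text{ harmonic},\ f(0)=p,\ df_0\text{ conformal}\}.$$
Call $\Omega$ *exceptional at $p$* if a holomorphic map attains this supremum.

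If $\Omega$ omits at most one point, then $M_\Omega(p)=\infty$ and $\Omega$ is not exceptional. Otherwise $\Omega$ is hyperbolic, so there is a universal covering $F:\mathbb D\to\Omega$ with $F(0)=p$. Put $R_\Omega(p)=|F'(0)|$. By the Schwarz lemma, $\Omega$ is exceptional at $p$ if and only if $M_\Omega(p)=R_\Omega(p)$. Being exceptional at every point means that the Schwarz–Pick inequality
$$\|df_z\|\le \frac{R_\Omega(f(z))}{1-|z|^2}$$
holds for every harmonic $f:\mathbb D\to\Omega$ at every point $z$ where $f$ is conformal.

### Previous results

Forstnerič and Kalaj [FK1] proved that round discs are exceptional, and asked whether they are the only simply connected examples [FK1, Problem 4.3].

The best result known to us is their later classification [FK2]. A **bounded convex** domain $\Omega$ is exceptional at $0$ if and only if, up to rotation, $\Omega=F(\mathbb D)$ with $F(0)=0$ and $F'=c/(1+az+\lambda z^2)$, where $c>0$ and the denominator has no zeros in $\overline{\mathbb D}$. They treat this as a property of pointed domains.

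Knežević and Mateljević [KM] subsequently gave extremality criteria for round planar sections of bounded domains in Hilbert spaces. Their work does not extend the planar classification.

### New results

**Theorem A.** *For an arbitrary domain $\Omega\subset\mathbb C$, the following are equivalent.*

*(a) $\Omega$ is exceptional at some point.*

*(b) $\Omega$ is exceptional at every point.*

*(c) $\Omega=F(\mathbb D)$, where $F'=1/q$ and $q$ is a polynomial of degree at most two with no zeros in the open disc $\mathbb D$.*

*(d) $\Omega$ is a disc, a half-plane or a strip, or is similar to one of*
$$\mathcal G=\{x+iy:\ |y|<\tfrac\pi2,\ e^x<\cos y\},$$
$$\mathcal O_k=\{x+iy:\ |y|<\tfrac\pi2,\ k\cosh x<\cos y\},\qquad 0<k<1.$$

The boundaries of $\mathcal G$ and $\mathcal O_k$ are the grim reaper and the Angenent ovals of curve shortening flow. The discs and the ovals are the domains found in [FK2].

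The main new content is (a)⇒(c), in which convexity and simple connectivity are conclusions. In particular, $M_\Omega(p)>R_\Omega(p)$ at every point of every nonconvex hyperbolic domain. In almost all cases an arbitrarily small deformation of $F$ already shows this.

**Theorem B.** *Let $\Omega$ be a hyperbolic domain that is not listed in (d) and is not a once-punctured strip or half-plane. Let $F:\mathbb D\to\Omega$ be a universal covering, and let $K>1$. Then there is a $K$-quasiconformal homeomorphism $\varphi$ of $\mathbb D$ with $\varphi(0)=0$ such that $f=F\circ\varphi$ is harmonic, conformal at $0$, and satisfies $\|df_0\|>|F'(0)|$.*

We also obtain a consequence in higher dimensions. Let $D\subset\mathbb R^n$, $n\ge3$, be a domain, and let $\Pi$ be an affine 2-plane through $p\in D$. Maximize $\|df_0\|$ over harmonic maps $f:\mathbb D\to D$ with $f(0)=p$ and with $df_0$ conformal and tangent to $\Pi$. Say that $(p,\Pi)$ has a *flat extremal* if a holomorphic map into $\Pi\cong\mathbb C$ attains the maximum. In a ball every pair has a flat extremal [FK1, Theorem 2.1]. We prove the converse.

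**Corollary C.** *If $(p,\Pi)$ has a flat extremal, then the component of $D\cap\Pi$ containing $p$ is listed in (d). If $D$ is bounded and every pair has a flat extremal, then $D$ is a ball.*

### Method

The necessity proof in [FK2] applies a separation theorem to the convex set of $\overline\Omega$-valued boundary functions. For nonconvex $\Omega$ this set is not convex, and Poisson integrals of its members may leave $\Omega$.

We instead deform $F$ through harmonic maps with prescribed dilatation, an idea taken from Hengartner and Schober [HS]. The first variation gives a moment condition (Section 3). We encode it by a Cauchy transform, as is done for infinitesimally trivial Beltrami coefficients [A1, RS]. This produces one harmonic function for each point of $F^{-1}(p)$ (Section 4). A reflection argument then handles trivial and cyclic covering groups (Section 5). All other groups are excluded by a differential identity between these functions (Section 6).

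We write $\partial,\bar\partial$ for the Wirtinger derivatives, $\mathbb H$ for the upper half-plane, and $y=\operatorname{Im}z$. The constant $C$ may change from line to line. The classical theorems of Koebe, Fatou, Privalov and Schottky are recalled where needed.

## 2. The listed domains are exceptional

### Equivalence of (c) and (d)

The function $1/F'$ is a polynomial of degree at most two exactly when the vector field $(1/F')\,d/dz=F^*(d/dw)$ extends holomorphically to the Riemann sphere. This property is preserved when $F$ is precomposed with a Möbius map. In case (c) the field has two zeros on the sphere, counted with multiplicity, and neither lies in $\mathbb D$.

If the zeros coincide, $F$ is a Möbius map. Then $\Omega$ is a half-plane if the zero lies on $\partial\mathbb D$, and a disc otherwise.

If the zeros are distinct, then $F=A\log T+B$, where $T$ is a Möbius map sending them to $0$ and $\infty$. According as two, one or none of the zeros lie on $\partial\mathbb D$, we can choose $T$ so that $T(\mathbb D)$ is
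$$\{\operatorname{Re}\xi>0\},\qquad \{|\xi|^2<\operatorname{Re}\xi\},\qquad\text{or}\qquad \{k(|\xi|^2+1)<2\operatorname{Re}\xi\}.$$
The logarithm maps these sets onto a strip, $\mathcal G$ and $\mathcal O_k$ respectively. Every domain in (d) arises in this way, so (c)⇔(d). In all cases $F$ is injective.

### Sufficiency and the extremal maps

**Proposition 1.** *Let $F$ and $\Omega$ be as in (c). Then $M_\Omega(F(0))=|F'(0)|$.*

*If $\Omega$ is not a strip or half-plane, then $F$ is the only harmonic map $f:\mathbb D\to\Omega$ with $f(0)=F(0)$ and $df_0=dF_0$. For a horizontal strip or half-plane, these maps are exactly $F+u$, with $u$ real harmonic, $u(0)=0$ and $du_0=0$.*

By Möbius invariance, $F(0)$ can be any point of $\Omega$. Hence the proposition gives (c)⇒(b). The argument in the bounded case is that of [FK2].

*Proof.* Write $q=q_0+q_1z+q_2z^2=q_0(1-\alpha z)(1-\beta z)$ with $|\alpha|,|\beta|\le1$. The function
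$$1+\frac{zF''}{F'}=\frac12\left(\frac{1+\alpha z}{1-\alpha z}+\frac{1+\beta z}{1-\beta z}\right)$$
has positive real part, so $\Omega$ is convex. For $|\zeta|=1$ put $V(\zeta)=q(\zeta)/\zeta$. Where $q(\zeta)\neq0$, the outer normal $\zeta F'(\zeta)$ is a positive multiple of $\overline{V(\zeta)}$. Therefore
$$\operatorname{Re}\big[V(\zeta)(w-F(\zeta))\big]\le0\qquad(w\in\overline\Omega).\tag{1}$$
If $h=P[\nu]$ is the Poisson integral of a measure, then
$$\int V\,d\nu=q_0\,\partial h(0)+q_1h(0)+q_2\,\bar\partial h(0).\tag{2}$$

Let $f$ be a competitor for $M_\Omega(F(0))$. After a rotation or reflection of $\mathbb D$, we have $df_0=t\,dF_0$ with $t\ge0$.

Suppose first that $|\alpha|,|\beta|<1$, so that $\Omega$ is bounded. By (2), the boundary mean of $\operatorname{Re}[V(f-F)]$ is $t-1$. So (1) gives $t\le1$. If $t=1$, strict convexity gives $f=F$.

In general, fix $s<1$. The map $f(sz)$ takes values in $F(r\mathbb D)$ for some $r<1$. The bounded case, applied to $F(rz)$, gives $st\le r$. Hence $t\le1$.

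It remains to treat $t=1$ for unbounded $\Omega$. If $\Omega=\mathcal G$, then $\operatorname{Re}f<0$ and $\operatorname{Im}f$ is bounded. So $f=P[f^*]-P[\sigma]$, where $f^*$ is the boundary function and $\sigma\ge0$ is a singular measure. Also $F$ is the Poisson integral of its boundary values. Letting $w\to-\infty$ in (1) shows that $\operatorname{Re}V\ge0$. Now (1), (2) and strict convexity force $f^*=F$ almost everywhere, and $f(0)=F(0)$ gives $\sigma=0$.

If $\Omega$ is a horizontal strip or half-plane, let $g$ be holomorphic with $\operatorname{Im}g=\operatorname{Im}f$ and $g(0)=F(0)$. Then $g(\mathbb D)\subset\Omega$ and $g'(0)=F'(0)$, so $g=F$ by the Schwarz lemma. Thus $f-F$ is real. The converse is clear. ∎

## 3. The first variation

Let $F:\mathbb D\to\Omega$ be a universal covering with $F(0)=p$, and put $\mu=\overline{F'}/F'$.

**Lemma 2.** *Let $\omega$ be a polynomial with $\omega(0)=0$ and $|\omega|\le1$ on $\mathbb D$. For $0<\varepsilon<1$ there is a $\frac{1+\varepsilon}{1-\varepsilon}$-quasiconformal homeomorphism $\varphi_\varepsilon$ of $\mathbb D$ fixing $0$ such that $f_\varepsilon=F\circ\varphi_\varepsilon$ is harmonic and $\bar\partial f_\varepsilon(0)=0$. As $\varepsilon\to0$,*
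$$\log\left|\frac{\partial f_\varepsilon(0)}{F'(0)}\right|=-\frac{\varepsilon}{\pi}\operatorname{Re}\int_{\mathbb D}\frac{\bar\omega\,\mu}{z^2}\,dA+o(\varepsilon).\tag{3}$$

*Proof.* We use the following standard facts [A2, AB]. For $m\in L^\infty(\mathbb D)$ with $\|m\|_\infty<1$, there is a unique quasiconformal homeomorphism $\psi^m$ of $\overline{\mathbb D}$ fixing $0$ and $1$ with $\bar\partial\psi^m=m\,\partial\psi^m$. The map $m\mapsto\psi^m$ is continuous from $L^\infty$ to $C(\overline{\mathbb D})$. The maps $\psi^m$ with $\|m\|_\infty\le\varepsilon$ are equicontinuous.

Apply Schauder's fixed point theorem on the closed unit ball of $C(\overline{\mathbb D})$ to
$$g\longmapsto\psi^{m(g)},\qquad m(g)=-\varepsilon\,\overline{\omega\circ g}\;\mu .$$
We obtain $\psi$ with $\bar\partial\psi=-\varepsilon\,\overline{\omega\circ\psi}\,\mu\,\partial\psi$. Its inverse $\varphi=\varphi_\varepsilon$ satisfies
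$$\bar\partial\varphi=\varepsilon\,\bar\omega\,(\mu\circ\varphi)\,\overline{\partial\varphi}.\tag{4}$$
Hence $f=F\circ\varphi\in W^{1,2}_{\rm loc}$ satisfies $\bar\partial f=\varepsilon\bar\omega\,\overline{\partial f}$. Applying $\partial$ in the sense of distributions gives
$$\Delta f=\varepsilon\bar\omega\,\overline{\Delta f}=\varepsilon^2|\omega|^2\Delta f .$$
So $f$ is harmonic by Weyl's lemma. Since $\omega(0)=0$, we have $\bar\partial f(0)=0$.

As $\varepsilon\to0$, $\varphi_\varepsilon\to\mathrm{id}$ uniformly. Thus the harmonic maps $f_\varepsilon$ converge to $F$ locally uniformly with all derivatives. Inverting $F$ locally shows that $\varphi_\varepsilon$ is smooth and tends to the identity in $C^1_{\rm loc}(\mathbb D)$. In particular $|\varphi_\varepsilon(z)|\ge|z|/2$ on $\mathbb D$ for small $\varepsilon$.

Since $\bar\partial\varphi(0)=0$, the function $\varphi(z)/z$ is continuous and zero-free on $\overline{\mathbb D}$, and locally Lipschitz in $\mathbb D$. Its logarithm is purely imaginary on $\partial\mathbb D$. Apply the Cauchy–Pompeiu formula to this logarithm on $|z|<r$, take real parts, and let $r\to1$. By (4),
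$$\log|\partial\varphi(0)|=-\frac1\pi\operatorname{Re}\int_{\mathbb D}\frac{\bar\partial\varphi}{z\varphi}\,dA=-\frac\varepsilon\pi\operatorname{Re}\int_{\mathbb D}\frac{\bar\omega\,(\mu\circ\varphi)\,\overline{\partial\varphi}}{z\varphi}\,dA .$$
As $\varepsilon\to0$, the last integrand converges pointwise to $\bar\omega\mu/z^2$. On $|z|\le\frac12$ it is bounded by $C/|z|$. On the rest of the disc it is bounded in $L^2$, because the area formula gives $\int_{\mathbb D}|\partial\varphi|^2dA\le\pi/(1-\varepsilon^2)$. Vitali's convergence theorem yields (3). ∎

Call $\Omega$ *critical at $p$* if
$$\int_{\mathbb D}\frac{\bar z^{\,n}\mu(z)}{z^2}\,dA=0\qquad\text{for all }n\ge1.\tag{5}$$
This condition is unchanged when $F$ is precomposed with a rotation.

If (5) fails for some $n$, then Lemma 2 with $\omega=e^{i\theta}z^n$ and a suitable $\theta$ gives $|\partial f_\varepsilon(0)|>|F'(0)|$ for all small $\varepsilon$. So an exceptional domain is critical. Sections 4–6 prove the following.

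**Proposition 3.** *A hyperbolic domain that is critical at some point either satisfies (c) or is a once-punctured strip or half-plane.*

## 4. Harmonic functions attached to a critical domain

**Lemma 4.** *Let $S$ be continuous and compactly supported on $\mathbb C$, with $\bar\partial S\in L^\infty$. Let $|z-z^*|=2d>0$, and let $m\ge0$ be an integer. Suppose that $S=0$ on the disc $B(z^*,d)$ and that $|\bar\partial S(w)|\le A|w-z^*|^m$ almost everywhere. Then $|S(z)|\le C_mA\,d^{m+1}$.*

*Proof.* The Cauchy–Pompeiu formula for $S(w)/(w-z^*)^{m+2}$ gives
$$|S(z)|\le\frac{A(2d)^{m+2}}{\pi}\int_{|w-z^*|\ge d}\frac{dA(w)}{|w-z|\,|w-z^*|^2}.$$
The integral converges, and by scaling it equals $C/d$. ∎

Assume from now on that $\Omega$ is critical at $p$. Let $G:\mathbb H\to\Omega$ be any universal covering and $\Gamma\subset PSL_2(\mathbb R)$ its deck group. Put
$$O=G^{-1}(p),\qquad X=\frac1{G'},\qquad Q_a(z)=\frac{(a-\bar a)^2}{(z-a)^2(z-\bar a)^2}\quad(a\in\mathbb H).$$
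Note that $\overline{Q_a(z)}=Q_a(\bar z)$.

**Lemma 5.** *There are complex-valued harmonic functions $U_a$ on $\mathbb H\setminus\{a\}$, for $a\in O$, such that:*

- *(U1) $\bar\partial U_a=\overline{Q_aX}$;*
- *(U2) $|U_a|\le C\,y\,|Q_aX|$;*
- *(U3) the holomorphic function $\partial U_a$ has at most a double pole at $a$;*
- *(U4) $U_{\gamma a}\circ\gamma=U_a$ for all $\gamma\in\Gamma$.*

*Proof.* Fix $a\in O$. Put $\tau(z)=(z-a)/(z-\bar a)$ and $F=G\circ\tau^{-1}$. On $\mathbb D$ let $g=z^2\bar\mu/\bar z^{\,2}$. Then $|g|=1$, and the complex conjugate of (5) says that $\int_{\mathbb D}z^jg\,dA=0$ for all $j\ge-1$. Hence the continuous function
$$S(z)=\frac1\pi\int_{\mathbb D}\frac{g(w)}{z-w}\,dA(w)$$
vanishes for $|z|\ge1$ and at $z=0$. It satisfies $\bar\partial S=g\chi_{\mathbb D}$. Lemma 4, with $m=0$ and $z^*=(2-|z|)z/|z|$, gives $|S(z)|\le C(1-|z|)$ on $\mathbb D$.

Let $U=S/(z^2F')$ on $\mathbb D\setminus\{0\}$. Then $\bar\partial U=1/\overline{z^2F'}$ is antiholomorphic, so $U$ is harmonic. Near $0$ we have $U=o(|z|^{-2})$. The gradient estimate for harmonic functions gives $\partial U=o(|z|^{-3})$, so $\partial U$ has at most a double pole.

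Set $U_a=U\circ\tau$. Properties (U1)–(U3) follow from the identities $(\tau'/\tau)^2=Q_a$ and $1-|\tau|^2=2y|\tau'|$.

These three properties are covariant under changes of coordinate $\gamma\in PSL_2(\mathbb R)$. Indeed, $Q_{\gamma a}(\gamma z)\gamma'(z)^2=Q_a(z)$, $\operatorname{Im}\gamma z=y|\gamma'(z)|$, and $X$ transforms as a vector field. Since $\Gamma$ acts simply transitively on $O$ and preserves $G$, we may define the remaining functions by (U4). ∎

The group $\Gamma$ is discrete and torsion-free. It is therefore trivial, cyclic hyperbolic, cyclic parabolic, or non-elementary. Since $G$ was arbitrary, we may conjugate $\Gamma$ freely in $PSL_2(\mathbb R)$.

## 5. Trivial and cyclic groups

Let $\Gamma$ be trivial or cyclic. Let $\Lambda\subset\mathbb R\cup\{\infty\}$ be the set of fixed points of a generator, with $\Lambda=\emptyset$ in the trivial case. Fix $a\in O$ and write $U=U_a$.

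**Lemma 6.** *The rule $U(\bar z)=-U(z)$ extends $U$ harmonically to $\widehat{\mathbb C}\setminus(\Lambda\cup\{a,\bar a\})$. The function $X$ extends holomorphically to $\mathbb C\setminus\Lambda$.*

*Proof.* Let $x\notin\Lambda$ be a boundary point of $\mathbb H$. By covariance we may assume that $x\ne\infty$. A small half-disc centred at $x$ contains no two $\Gamma$-equivalent points, so $G$ is injective there.

Map this half-disc conformally onto $\mathbb D$. The map extends conformally across the open diameter. Koebe's distortion theorem states that $|h'(u)|\ge|h'(0)|(1-|u|)/8$ for univalent $h$ on $\mathbb D$. It gives $|G'|\ge cy$ near $x$, with $c>0$. By (U2), $U$ is bounded on a smaller half-disc.

By Fatou's theorem, $U$ has nontangential limits almost everywhere on the diameter of that half-disc. Wherever the limit is nonzero,
$$|G'|\le \frac{Cy|Q_a|}{|U|}\longrightarrow0\quad\text{nontangentially}.$$
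By Privalov's uniqueness theorem, a nonzero holomorphic function has nontangential limit $0$ only on a null set. So the bounded harmonic function $U$ has boundary value $0$ almost everywhere on the diameter. It therefore extends continuously by $0$ to the open diameter, and Schwarz reflection applies.

The function $Y=\overline{\bar\partial U}$ is holomorphic on $\mathbb C\setminus(\Lambda\cup\{a,\bar a\})$ and equals $Q_aX$ on $\mathbb H$. The reflection rule gives
$$Y(z)=-\overline{(\partial U)(\bar z)}.\tag{6}$$
By (U3), $Y$ has at most a double pole at $\bar a$. So $Y/Q_a$ is the required extension of $X$. ∎

**The trivial group.** Here $X$ is entire. Since $U$ is harmonic at $\infty$, we have $Y=O(|z|^{-2})$ there, and so $X=Y/Q_a=O(|z|^2)$. Thus $X$ is a polynomial of degree at most two. By the Möbius invariance noted in Section 2, (c) holds.

**A hyperbolic generator.** Normalize the generator to be $z\mapsto\rho z$ with $\rho>1$. Then $X$ is holomorphic on $\mathbb C\setminus\{0\}$ and $X(\rho z)=\rho X(z)$. The Laurent series gives $X=cz$. Hence $G=c^{-1}\log z+\text{const}$, which contradicts $G(\rho z)=G(z)$. This case does not occur.

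**A parabolic generator.** Normalize so that $\Gamma$ is generated by $z\mapsto z+2\pi$ and $a=ib$ with $b>0$. Then $G(z)=\Phi(w)$, where $w=e^{iz}$ and $\Phi:\mathbb D\setminus\{0\}\to\Omega$ is biholomorphic. The function $X$ is entire and periodic, so $X=\sum_{n\in\mathbb Z}c_ne^{inz}$.

Since $\Phi$ is injective, at $0$ it has either a simple pole or a removable singularity with $\Phi'(0)\ne0$. In both cases $X=1/(iw\Phi'(w))$ satisfies $|X|\le Ce^{y}$ on $\mathbb H$.

By (U2) and reflection, $|U|\le Ce^{|y|}$ for large $|z|$. The gradient estimate gives the same bound for $Y$. Hence $|X|\le C|z|^4e^{|y|}$ for large $|z|$. Computing the Fourier coefficients on horizontal lines with $y\to\pm\infty$ gives $c_n=0$ for $|n|\ge2$.

The integral of $dU=\partial U\,dz+\overline{Y\,dz}$ around $a$ vanishes. By (6), this means
$$\operatorname{Res}_aY+\operatorname{Res}_{\bar a}Y=0.$$
The residues of $Q_ae^{inz}=-4b^2e^{inz}/(z^2+b^2)^2$ at $\pm ib$ have sum
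$$\frac{2i}{b}\big(nb\cosh nb-\sinh nb\big).$$
This expression is odd in $n$, and it is nonzero for $n=1$ because $\tanh b<b$. So $c_1=c_{-1}$, and
$$\frac1{\Phi'(w)}=i(c_1+c_0w+c_1w^2).$$

Here $c_1\neq0$, since otherwise $\Phi'$ would have a nonzero residue at $0$. The two zeros of this polynomial have product $1$, and neither lies in $\mathbb D$. So both lie on $\partial\mathbb D$. By Section 2, $\Phi$ extends to a conformal map of $\mathbb D$ onto a strip or a half-plane, and $\Omega=\Phi(\mathbb D)\setminus\{\Phi(0)\}$.

## 6. Non-elementary groups

Suppose that $\Gamma$ is non-elementary, with limit set $\Lambda$. We derive a contradiction. We do not assume that $\Gamma$ is finitely generated.

We use three standard facts [B, §5.3]. The set $\Lambda$ is nonempty and perfect. Every point of $\Lambda$ is a limit of points of the orbit $O$. Given two disjoint open sets that meet $\Lambda$, some hyperbolic element of $\Gamma$ has one fixed point in each.

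Take four points of $\Lambda$ in cyclic order, and a hyperbolic element with fixed points near the first and the third. After conjugation, $\Gamma$ contains $z\mapsto\rho z$ with $\rho>1$, and $\Lambda$ meets both $(0,\infty)$ and $(-\infty,0)$.

### Step 1. A distortion bound

Let $F:\mathbb D\to\Omega$ be a universal covering, and write $\delta=1-|z|$. Since $F$ omits two finite values, Schottky's theorem gives $\log^+|F|\le C/\delta$. Cauchy's estimate gives $\log|F'|\le C/\delta$. The Borel–Carathéodory inequality then gives $|\log F'|\le C/\delta^2$, and a second Cauchy estimate gives $|F''/F'|\le C/\delta^3$.

It follows that $|X'/X|\le Cy^{-3}$ on bounded subsets of $\mathbb H$. Hence, for $z_0\in\mathbb H$ with $|z_0|<\frac14$ and $y_0=\operatorname{Im}z_0$,
$$|X(z)|\le C|X(z_0)|\qquad\text{when }|z-z_0|\le y_0^3.\tag{7}$$

### Step 2. A determinant identity

Let $a_0,\dots,a_3\in O$, and write $U_j=U_{a_j}$ and $Q_j=Q_{a_j}$. We claim that the meromorphic function
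$$E=\det\begin{pmatrix}\partial U_0&\partial U_1&\partial U_2&\partial U_3\\ Q_0&Q_1&Q_2&Q_3\\ Q_0'&Q_1'&Q_2'&Q_3'\\ Q_0''&Q_1''&Q_2''&Q_3''\end{pmatrix}$$
vanishes identically on $\mathbb H$.

Expand along the first row: $E=\sum_j e_j\,\partial U_j$. Choose $0<r<1$ so that the closure of $B=B(0,2r)$ contains none of the $a_j$. The rational functions $e_j$ and $Q_j$ are then holomorphic near $\overline B$. For $z_0\in\mathbb H$ with $|z_0|<r/4$, put
$$P=\sum_je_j(z_0)\,Q_j,\qquad Z=\sum_je_j(z_0)\,U_j .$$
All constants below are independent of $z_0$.

A determinant with two equal rows vanishes, so $P(z_0)=P'(z_0)=P''(z_0)=0$. Hence $|P(w)|\le C|w-z_0|^3$ on $B$.

Define $W=Z/X$ on $B\cap\mathbb H$, and $W=0$ on the rest of $B$. By (U2), $|W(w)|\le C|\operatorname{Im}w|$. Thus $W$ is continuous, and its distributional $\bar\partial$-derivative has no contribution from the real axis. By (U1),
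$$\bar\partial W(w)=\chi_{\mathbb H}(w)\,P(\bar w)\,\overline{X(w)}/X(w).$$

Fix $\eta\in C_c^\infty(B)$ equal to $1$ on $B(0,r)$, and let $|z-z_0|\le y_0/2$. For $w\in\mathbb H$ we have $|w-\bar z|\ge y_0/2$, so $|\bar w-z_0|\le2|w-\bar z|$. On the support of $\bar\partial\eta$ we have $|w-\bar z|\ge r/2$. Consequently
$$|\bar\partial(\eta W)(w)|\le C|w-\bar z|^3\quad\text{almost everywhere}.$$
Lemma 4, with $m=3$ and $z^*=\bar z$, gives $|W(z)|\le Cy_0^4$.

By (7), $|Z|\le Cy_0^4|X(z_0)|$ on $B(z_0,y_0^3)$. Since $Z$ is harmonic there, the gradient estimate gives
$$|E(z_0)|=|\partial Z(z_0)|\le Cy_0|X(z_0)|.$$
So $E/X$ is holomorphic on a half-disc and tends to $0$ on its diameter. By reflection and the identity theorem, $E\equiv0$.

### Step 3. A differential operator

Fix distinct $a_1,a_2,a_3\in O$. The functions $Q_1,Q_2,Q_3$ have different poles, so they are linearly independent and their Wronskian is not identically zero. Let $a_0=a$ vary, and expand $E=0$ along the first column. This gives meromorphic functions $b_0,b_1,b_2$ on $\mathbb H$, **independent of $a$**, such that
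$$\partial U_a=\mathcal LQ_a:=b_0Q_a+b_1Q_a'+b_2Q_a''\qquad\text{for all }a\in O.\tag{8}$$
Since the Wronskian is nonzero, (8) determines the $b_l$ uniquely.

We have $U_{\rho a}(\rho z)=U_a(z)$ by (U4), and $Q^{(l)}_{\rho a}(\rho z)=\rho^{-2-l}Q_a^{(l)}(z)$. So the functions $\rho^{-1-l}b_l(\rho z)$ also satisfy (8). By uniqueness, and by the invariance of $G$,
$$b_l(\rho z)=\rho^{\,l+1}b_l(z),\qquad X(\rho z)=\rho X(z).\tag{9}$$

### Step 4. Integration along a ray

Choose a ray $L=\{te^{i\theta}:t>0\}\subset\mathbb H$ that avoids $O$ and the poles of the $b_l$. This is possible because these sets are countable. By (9), $|b_l|\le C|z|^{l+1}$ and $|X|\le C|z|$ on $L$. By (U2), each $U_a$ tends to $0$ at both ends of $L$.

Put $X^*(z)=\overline{X(\bar z)}$, a holomorphic function on the lower half-plane. Orient $L$ and its mirror image $\bar L$ from $0$ to $\infty$. By (8) and (U1),
$$0=\int_LdU_a=\int_L\mathcal LQ_a\,dz+\int_{\bar L}Q_aX^*\,dz\qquad(a\in O).\tag{10}$$

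Define
$$J(\zeta)=\int_L\mathcal L\big[(z-\zeta)^{-4}\big]\,dz+\int_{\bar L}\frac{X^*(z)}{(z-\zeta)^4}\,dz,$$
where $\mathcal L$ acts in the variable $z$. Both integrands are $O((1+|z|)^{-3})$, locally uniformly in $\zeta\notin L\cup\bar L\cup\{0\}$. So $J$ is holomorphic in the two open sectors bounded by $L$ and $\bar L$.

Let $\zeta\in\Lambda\setminus\{0,\infty\}$. Divide (10) by $(a-\bar a)^2$ and let $a\to\zeta$ within $O$. The integrands again obey a uniform bound $C(1+|z|)^{-3}$, so dominated convergence gives $J(\zeta)=0$. Each sector contains a point of the perfect set $\Lambda$. Therefore $J\equiv0$ in both sectors.

Near a point of $\bar L$, the first integral defining $J$ is holomorphic in $\zeta$. The second continues analytically across $\bar L$ from either side, by deforming the contour. By the residue theorem, the two continuations differ by $\pm\frac{2\pi i}{6}(X^*)'''(\zeta)$. Since $J$ vanishes on both sides, $(X^*)'''\equiv0$.

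Thus $X$ is a polynomial, and (9) gives $X=cz$. Then $G=c^{-1}\log z+\text{const}$, which contradicts $G(\rho z)=G(z)$. This completes the proof of Proposition 3. ∎

## 7. Proofs of the main results

Punctured strips and half-planes are excluded by an explicit competitor.

**Lemma 7.** *Let $\Omega=\Omega_1\setminus\{w_0\}$, where $\Omega_1$ is a strip or a half-plane and $w_0\in\Omega_1$. Then $M_\Omega(p)=R_{\Omega_1}(p)>R_\Omega(p)$ for every $p\in\Omega$.*

*Proof.* We may assume that $p=0$ and that $\Omega_1$ is horizontal. Write $w_0=x_0+iy_0\ne0$. We construct a real harmonic polynomial $u=x+O(x^2+y^2)$ with $u(x,y_0)\ne x_0$ for all real $x$.

If $y_0=0$, take $u=x-(x^2-y^2)/x_0$. Then
$$u(x,0)-x_0=-\frac{x^2-x_0x+x_0^2}{x_0}\neq0.$$
If $y_0\ne0$, take
$$u=x+A\left(2(y^2-x^2)+\frac{3x^2y-y^3}{y_0}\right).$$
Then $u(x,y_0)=x+A(x^2+y_0^2)$, which exceeds $x_0$ for all $x$ when $A$ is large.

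The harmonic map $\Psi(x+iy)=u(x,y)+iy$ sends $\Omega_1$ into $\Omega$, fixes $0$, and has $d\Psi_0=\mathrm{id}$. Precomposing it with the Riemann map of $\Omega_1$ gives $M_\Omega(0)\ge R_{\Omega_1}(0)$. The reverse inequality follows from Proposition 1. Finally, $R_{\Omega_1}(0)>R_\Omega(0)$ by the Schwarz lemma, because $\Omega\subsetneq\Omega_1$. ∎

**Proof of Theorem A.** Section 2 gives (d)⇔(c)⇒(b), and (b)⇒(a) is trivial. Assume (a). Then $\Omega$ is hyperbolic, and it is critical at some point by Lemma 2. By Lemma 7 it is not a once-punctured strip or half-plane. Proposition 3 gives (c). ∎

**Proof of Theorem B.** By Proposition 3, condition (5) fails for some $n$. Apply Lemma 2 with $\omega=e^{i\theta}z^n$, choosing $\theta$ so that the linear term in (3) is positive. Then $\varphi=\varphi_\varepsilon$ has the required properties for all small $\varepsilon$. ∎

**Proof of Corollary C.** A flat extremal maps into the component $\Omega$ of $D\cap\Pi$ containing $p$. Every competitor for $M_\Omega(p)$ is a competitor in $D$. So $\Omega$ is exceptional at $p$, and Theorem A applies.

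Now let $D$ be bounded, and suppose that every pair has a flat extremal. Then every component of every planar section is a disc or an oval, and hence is convex and centrally symmetric.

If two segments $[v_1,v_2]$ and $[v_2,v_3]$ lie in $D$, they lie in one such component, so $[v_1,v_3]\subset D$. Any two points of $D$ are joined by a polygonal path, so $D$ is convex.

The false centre theorem [APR] states that a convex body in $\mathbb R^n$, $n\ge3$, is an ellipsoid if it has an interior point, not a centre of the body, through which all two-dimensional sections are centrally symmetric. Hence $D$ is an ellipsoid.

It remains to check that $\mathcal O_k$ is not an ellipse. If it were, its symmetry in both axes would give
$$k\cosh x=\cos\big(B\sqrt{1-x^2/A^2}\big)$$
on an interval, for some $A,B>0$. Both sides are entire, so the identity would hold for all complex $x$. The right side has the critical value $-1$, while the left side has only the critical values $\pm k$. This is impossible. So all planar sections of the ellipsoid $D$ are discs, and $D$ is a ball. ∎
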